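# All polynomial relations among kappa classes on $\overline{\mathcal M}_{g,n}$ in a stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kazarian–Norbury polynomials $J_d$ and $K_d$ vanish on $\overline{\mathcal M}_{g,n}$, $n\ge1$, for $d>2g-2+n$. We construct a strictly larger family of universal relations. For $n\ge2$ and $g\ge C(n+j)$, we prove that it is a basis of all cohomological relations among the kappa classes in degree $2g-2+n+j$. We also prove, in an explicit range, that $J_{2g-2+n}$ is the unique relation of lowest degree.

## 1. Introduction

Coefficients are rational, and $\chi=2g-2+n$. For a power series $f$ with $f(0)=1$, put
$$\mathcal K(f)=\sum_d\mathcal K_d(f)=\exp\Big(-\sum_{i\ge1}\kappa_i\,[t^i]\log f\Big).$$
Let
$$f_J=\sum(-1)^kk!\,t^k,\qquad f_K=\sum(-1)^k(2k+1)!!\,t^k,\qquad P=1-tf_K,$$
and write $\mathbb J=\sum J_d=\mathcal K(f_J)$ and $\mathbb K=\sum K_d=\mathcal K(f_K)$.

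### Known results

Kazarian and Norbury [KN] conjectured the following two statements.

**(J)** $J_d=0$ for $d>\chi$, and $J_\chi=0$ if $n\ge2$. For $n=1$ and $n=0$, the class $J_\chi$ equals $\pm\lambda_g\lambda_{g-1}$ and $\pm\lambda_g\lambda_{g-2}$ respectively. This was proved in the Chow ring by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [ABDKS].

**(K)** $K_d=0$ for $d>\chi$ and $n\ge1$. This was proved in cohomology by Chidambaram, Garcia-Failde and Giacchetto [CGG], and in the Chow ring by Genlik and Janda [GJ].

Pandharipande [Pa] determined the kappa ring for pointed curves of compact type, hence for $\overline{\mathcal M}_{0,n}$. Eftekhary and Setayesh [ES] found its ranks on $\overline{\mathcal M}_{1,n}$, and asymptotically as $n\to\infty$ in any genus. They also showed that boundary strata detect all kappa relations for $g\le2$. To our knowledge, for general $g$ neither the degree of the first relation nor the completeness of (J) and (K) was known.

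### New results

Introduce formal variables $a_i,b_i,c_i$ for $i\ge1$, of weights $i$, $i$, $i-\frac12$ respectively. Consider the families
$$F_J=\Big(1+\sum a_it^i\Big)f_J+\sum b_it^{i-1},\qquad F_K=f_K+\sum b_it^{i-1}+P\sum c_it^{i-1}.$$
For a monomial $\mathsf m$, let $J_d[\mathsf m]$ and $K_d[\mathsf m]$ be its coefficients in $\mathcal K_d(F_J/F_J(0))$ and $\mathcal K_d(F_K/F_K(0))$. These are kappa polynomials independent of $g$ and $n$, with $J_d[1]=J_d$ and $K_d[1]=K_d$.

**Theorem 1 (relations).** On $\overline{\mathcal M}_{g,n}$ the following hold.

(a) If $0\le N<n$ and $N<\chi$, then $\mathbb K\prod_{i=1}^NP(\psi_i)$ vanishes in cohomology in all degrees $d>\chi-N/2$.

(b) If $n\ge1$ and $\operatorname{wt}\mathsf m<j$, then $K_{\chi+j}[\mathsf m]=0$ in cohomology.

(c) If $n\ge2$ and $\operatorname{wt}\mathsf m\le j$, then $J_{\chi+j}[\mathsf m]=0$ in the Chow ring.

Call a kappa polynomial a *numerical relation* if it pairs to zero with every tautological class. Every relation in the Chow ring or in cohomology is a numerical relation.

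**Theorem 2 (the first relation).** If $n\le1$, there is no nonzero numerical relation of degree $\le\chi$. If $n=2$, or if $n\ge3$ and $g\ge2n$, the only ones are the multiples of $J_\chi$.

**Theorem 3 (completeness).** There is an absolute constant $C$ such that, for $n\ge2$, $j\ge0$ and $g\ge C(n+j)$, the polynomials
$$J_{\chi+j}[\mathsf m]\quad(\operatorname{wt}\mathsf m\le j),\qquad K_{\chi+j}[\mathsf m]\quad(\operatorname{wt}\mathsf m<j)$$
form a basis of the numerical relations of degree $\chi+j$ on $\overline{\mathcal M}_{g,n}$. Hence they are also a basis of the cohomological relations, and the cohomological kappa ring has rank
$$p(\chi+j)-\sum_{i\le j}p_2(i)-\sum_{i<2j}p(i)$$
in this degree. Here $p$ counts partitions and $p_2$ counts ordered pairs of partitions.

For $j=0,1,2,3,4$ there are thus exactly $1,5,15,37,83$ independent relations. The ideal generated by (J) and (K) supplies at most $1,3,6,11,19$. Allowing also multiplication by $\psi$ classes and push-forward as in (2) below gives at most $1,4,11,26,56$. Theorem 1(c) is such a formal consequence of (J), whereas Theorem 1(b) needs the new relations (a).

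Some bound on $n$ is necessary, since for fixed $g$ and $j$ the rank grows only polynomially in $n$ [ES]. We do not compute $C$, and we prove Theorem 1(a),(b) only in cohomology.

To prove completeness, we regard the integrals of $\mathcal K(f)$ against tautological classes as polynomials in $f$. We determine their common zeros, and then use the KdV equations to find the ideals they generate near these zeros.

## 2. Proof of Theorem 1

For invertible $f(0)$ put $\mathcal K(f)=f(0)^{-\chi}\mathcal K(f/f(0))$. Let $\pi$ denote a forgetful map. From $\kappa_i=\pi^*\kappa_i+\psi_{n+1}^i$ we get
$$\pi^*\mathcal K(f)=\mathcal K(f)\,f(\psi_{n+1}).\tag{1}$$
With $\kappa_0=\chi$, the derivative of $\mathcal K(f)$ in a direction $\delta(t)$ is therefore
$$-\mathcal K(f)\sum_{i\ge0}\kappa_i[t^i](\delta/f)=-\pi_*\big(\mathcal K(f)\,\psi_{n+1}\delta(\psi_{n+1})\big).$$
Iterating gives the standard translation formula (cf. [MZ])
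$$\mathcal K(f+\delta)=\sum_m\frac{(-1)^m}{m!}\pi_*\Big(\mathcal K(f)\prod_{i=1}^m\psi_{n+i}\,\delta(\psi_{n+i})\Big).\tag{2}$$

**Proof of (c).** Apply (2) with $\delta=\sum b_it^{i-1}$. In degree $\chi+j$, the coefficient in $\mathcal K(F_J)$ of a monomial of weight $w$ is a push-forward of a multiple of $J_{\chi+m+j-w}$ from $\overline{\mathcal M}_{g,n+m}$. It vanishes for $w\le j$ by (J). The unit $F_J(0)^\chi$ does not affect this conclusion.

**Proof of (a).** We use Norbury's Theta class with $m$ Ramond points. In the notation of [CGG] this is $\Theta_{n|m}=\Theta^2_{g,n+m}(v_1^{\otimes n}\otimes v_0^{\otimes m})$. Let $\rho$ forget the last $m$ points. Then
$$\Theta_{n|m}=\psi_i\,\pi_i^*\Theta_{n-1|m}\quad(i\le n),\qquad \sum_m\frac{\epsilon^m}{m!}\rho_*\Theta_{n|m}=\sum_d(-\epsilon^2)^{\chi-d}K_d\quad(n\ge1).\tag{3}$$
The second identity is [CGG, Theorem B] for $r=2$. The first is the modified unit property. It is valid also for $m>0$, being the normalised top-degree part of the identity $\Omega(2,-1;a,1)=(1-\psi/2)\,\pi^*\Omega(2,-1;a)$ for Chiodo classes [GLN, Theorem 4.1].

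Let $I=\{1,\dots,N\}$ and write $d=\chi-m/2$, so that $m$ is even and $m<N$. By (1) and $\psi_i\pi_i^*\psi_k=\psi_i\psi_k$,
$$\Big[\mathbb K\prod_{i\in I}P(\psi_i)\Big]_d=\sum_{H\subset I}(-1)^{|H|}\prod_{i\in H}\psi_i\cdot\pi_H^*K_{d-|H|}.$$
If $m<0$, every term vanishes by (K). Suppose $m\ge0$ and put $\bar\psi_i=\rho^*\psi_i$. We have $\pi_H^*\rho_*=\rho_*\pi_H^*$, because $\pi_H$ is flat and $\overline{\mathcal M}_{g,n+m}$ is birational to the fibre product. By (3), up to a factor depending only on $m$, the sum equals
$$\sum_H(-1)^{|H|}\rho_*\Big(\prod_{i\in H}\bar\psi_i\prod_{k\in I\setminus H}\pi_H^*\psi_k\cdot\pi_I^*\Theta_{n-N|m}\Big).$$

Let $D_T$ be the divisor of curves with a rational tail carrying exactly the points of $T$. Then $\psi_k-\pi_H^*\psi_k=\sum_{\emptyset\ne T\subset H}D_{T\cup k}$. The class $\prod_{i\in T}\bar\psi_i$ vanishes on $D_{T\cup k}$, since $\dim\overline{\mathcal M}_{0,|T|+2}<|T|$. So we may replace $\pi_H^*\psi_k$ by $\psi_k$, and the sum becomes
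$$\rho_*\Big(\prod_{i\in I}(\psi_i-\bar\psi_i)\cdot\pi_I^*\Theta_{n-N|m}\Big).$$
Now $\psi_i-\bar\psi_i$ is the sum of the $D_{T\cup i}$ over nonempty sets $T$ of Ramond points. For different $i$, such divisors meet only if the sets $T$ are disjoint. Since $m<N$, the product is zero.

**Proof of (b).** Let a monomial of weight $w$ have $m$ factors, of which $N$ are $c$-variables. By (2), its coefficient in $\mathcal K_{\chi+j}(F_K)$ is a push-forward from $\overline{\mathcal M}_{g,n+m}$ of a multiple of the class in (a), taken in degree $\chi+m-N/2+j-w$. This vanishes for $w<j$. ∎

## 3. The dual picture

Let $f=1+\sum f_kt^k$ and $S=\mathbb Q[f_1,f_2,\dots]$, with $\deg f_k=k$. The coefficients of $\log f$ freely generate $S$. Thus $\mathcal K_d(f)$ identifies the kappa polynomials of degree $d$ with the dual of $S_d$.

For a tautological class $\alpha$ of degree $g-1-j$, put
$$\Phi(\alpha)=\int_{\overline{\mathcal M}_{g,n}}\mathcal K(f)\,\alpha\ \in S_{\chi+j}.$$
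We call $j$ the *level*, and denote the space of these polynomials by $V^j_{g,n}$. **The numerical relations of degree $\chi+j$ form the annihilator of $V^j_{g,n}$.**

Let $\mathcal V^j_n$ be the sum of the $V^j_{g,n'}$ over all $g$ and all $n'\ge n$. Kappa classes are additive on boundary strata. Pushing forward along the two kinds of gluing maps therefore gives
$$V^j_{g,n}=\mathcal V^j_n\cap S_{\chi+j},\qquad \mathcal V^j_n\,\mathcal V^{j'}_{n'}\subset\mathcal V^{j+j'}_{n+n'-2}\quad(n,n'\ge1).\tag{4}$$
By parity, $\mathcal V_n^j$ may be replaced by $\mathcal V^j_{n-1}$ in the first formula.

By (1), $\pi_*\mathcal K(f)$ is the derivative of $\mathcal K(f)$ in the direction $(f-1)/t$. Define a derivation of $S$ by
$$\partial f_k=f_{k+1}-(k+1)f_1f_k,$$
and put $\ell_1=-f_1$, $\ell_{k+1}=\partial\ell_k$. These are essentially the usual jet coordinates of the KdV hierarchy, and $S=\mathbb Q[\ell_1,\ell_2,\dots]$. Euler's identity gives
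$$\pi_*\mathcal K_{\chi+j+1}=(\partial-j\ell_1)\mathcal K_{\chi+j},\qquad \Phi(\pi^*\alpha)=(\partial-j\ell_1)\Phi(\alpha).\tag{5}$$

Let $G_{g,n}=\Phi(1)\in V^{g-1}_{g,n}$. Its coefficient of $f_{3g-3+n}$ is nonzero for $g\ge1$, since $\int\kappa_{3g-3+n}=1/(24^gg!)$. From (5) and the numbers $\langle\tau_4\rangle_2=\frac1{1152}$, $\langle\tau_2\tau_3\rangle_2=\frac{29}{5760}$, $\langle\tau_2^3\rangle_2=\frac7{240}$ we obtain
$$\sum_kG_{0,k+3}\frac{x^k}{k!}=\exp\sum_k\ell_k\frac{x^k}{k!},\qquad G_{1,k}=\frac{\ell_k}{24},\qquad G_{2,k}=(\partial-\ell_1)^k\,\frac{5\ell_3-6\ell_1\ell_2}{5760}.\tag{6}$$
In particular $\ell_k\in\mathcal V^0_k$.

Write $r^{\underline k}=r(r-1)\cdots(r-k+1)$ and $e_r=\sum_kr^{\underline k}t^k$. At the point $f=e_{-1-\theta}$ we have $\partial f_k=\theta kf_k$, so that
$$\ell_k=(1+\theta)\theta^{k-1}(k-1)!\,.$$
A *ray* is an orbit of the rescaling of $t$. The values $\theta=0$ and $\theta=\frac12$ give the rays $J$ and $K$ through $f_J$ and $f_K$. We call the ray with $\theta=\frac32$ the ray $L$. The ideal of $J$ is $\mathfrak p=(\ell_2,\ell_3,\dots)$, and the annihilator of $\mathfrak p_d$ is $\mathbb QJ_d$.

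## 4. The first relation

As in [Pa, ES], we begin by pairing with boundary strata.

**Lemma 4.** We have $S=\mathcal V_3^{-1}$. Consequently $S\cdot\mathcal V_n^{j+1}\subset\mathcal V^j_{n+1}$ for $n\ge1$.

*Proof.* Identify $S$ with the ring of symmetric functions, with power sums $\mathsf p_k=\ell_k/(k-1)!$. By (6), $G_{0,m+3}/m!$ is the complete symmetric function $\mathsf h_m$. By (4), a product $\mathsf h_m\mathsf p_{k_1}\cdots\mathsf p_{k_a}$ of degree $d$ lies in $\mathcal V_3^{-1}$ if $a\le d/2$.

Suppose $\phi\in S_d$ is orthogonal to all these products under the Hall pairing. The adjoint of $\mathsf p_k$ is $k\,\partial/\partial\mathsf p_k$, and pairing with $\mathsf h_m$ is specialisation to one variable. So all derivatives of $\phi$ of order $\le d/2$ vanish where the elementary symmetric functions $\mathsf e_2,\mathsf e_3,\dots$ vanish. Hence $\phi\in(\mathsf e_2,\mathsf e_3,\dots)^{\lfloor d/2\rfloor+1}$, and this ideal is zero in degree $d$. ∎

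**Proposition 5.**

(i) $\mathfrak p_d\subset\mathcal V^0_2$ for $d\ne3,5$.

(ii) If $n\ge1$ and $d\ge5n+3$, then $\mathfrak p_d\subset\mathcal V_n^0$ and $S_d\subset\mathcal V_n^{-1}$.

*Proof.* For $a\ge1$ let $\mathfrak g_a$ be the ideal generated by the $G_{2,k}$ with $k\ge a$. By Lemma 4, $\mathfrak g_a\subset\mathcal V^0_{a+1}$. We first show that
$$\mathfrak p_d\subset\mathcal V_n^0+\mathfrak p^2\qquad(n\ge2,\ d\ge3n-2).\tag{7}$$
Represent $\ell_1^{d-k}\ell_k\in\mathfrak p/\mathfrak p^2$ by $s^k$. Then $G_{2,a}$ becomes a nonzero multiple of $s^2(5s-6)(s-1)^a$. So the degree $d$ part of $\mathfrak p/(\mathfrak p^2+\mathfrak g_{n-1})$ embeds in $\mathbb Q[s]/\big((5s-6)(s-1)^{n-1}\big)$. The $n$ monomials $\ell_1^{d-k}\ell_k$ with $d-n<k\le d$ map to a basis of this ring. They lie in $\mathcal V^0_{2k-d}\subset\mathcal V^0_n$, which proves (7).

(i) By (4) and (7) with $n=2$, every monomial of $\mathfrak p^r$, $r\ge1$, that is not of the form $\ell_1\ell_2^b$ lies in $\mathcal V_2^0+\mathfrak p^{r+1}$. By descending induction on $r$, it suffices to show $\ell_1\ell_2^3\in\mathcal V^0_2$.

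Let $\mathfrak n=(\ell_3,\ell_4,\dots)$. Modulo $\mathfrak n$ and up to scalars, $G_{2,1},G_{2,2},G_{2,3}$ are
$$\ell_2(\ell_1^2-\ell_2),\qquad\ell_2(\ell_1^3-3\ell_1\ell_2),\qquad\ell_2(\ell_1^4-6\ell_1^2\ell_2+3\ell_2^2).$$
Hence $\ell_1\ell_2^2\in\mathfrak g_1+\mathfrak n$ and $\ell_2^4\in\mathfrak g_2+\mathfrak n$. The space $\ell_2\mathfrak n_5$ lies in the span of $\ell_2\ell_5$, $\ell_1\ell_2\ell_4$ and $\ell_3\mathfrak p_4$. These lie in $\mathcal V_2^0$, because the even-degree case is already proved. Thus $\ell_1\ell_2^3\in\mathcal V_2^0$.

(ii) Each monomial of $\mathfrak n_8$ is divisible by one of $\ell_3,\ell_4,\ell_6,\ell_8,\ell_1\ell_5,\ell_1\ell_7$, all of which lie in $\mathcal V^0_3$. The cofactor times $\ell_2$ lies in $\mathcal V_2^0$ by (i). Thus $\ell_2^5\in\mathcal V^0_3$, and by parity $\ell_2^5\in\mathcal V^0_4$.

Write a monomial of $\mathfrak p_d$ as $(\ell_1^a\ell_k)\cdot\ell_2^b\cdot\prod\ell_{k_i}$, with $k\ge2$ and $k_i\ge3$. Modulo $\mathfrak p^2$, the first factor lies in $\mathcal V^0_{\lceil(a+k)/3\rceil}$. This follows from (7), or from (4) if $a+k\le3$. So, modulo the next power of $\mathfrak p$, the monomial lies in $\mathcal V^0_{n'}$ with
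$$n'=\lceil(a+k)/3\rceil+2\lfloor b/5\rfloor+\sum(k_i-2)>(d-8)/5\ge n-1.$$
Descending induction gives $\mathfrak p_d\subset\mathcal V_n^0\subset\mathcal V_n^{-1}$. Finally, $S_d=\mathfrak p_d+\mathbb QG_{0,d+3}$. ∎

**Proof of Theorem 2.** In every case $\mathfrak p_\chi\subset V^0_{g,n}$:

- For $n=0,2$ this is (i).
- For $n=1$, each monomial of $\mathfrak p_\chi$ lies in $\ell_1\mathfrak p_{\chi-1}$ or is a product of $\ell_k$ with $k\ge2$.
- For $n\ge3$ and $g\ge2n$, use (ii) with $n-1$ in place of $n$, together with parity.

So every numerical relation of degree $\chi$ is a multiple of $J_\chi$.

If $n\le1$, then $J_\chi$ is numerically nonzero by (J), since $\int\psi_1^{g-1}\lambda_g\lambda_{g-1}\ne0$ and $\int\lambda_g\lambda_{g-1}\lambda_{g-2}\ne0$ [F, FP].

A nonzero relation of lower degree would give one of degree $\chi$ divisible by $\kappa_1$. For $n\ge2$ this is impossible, because $\kappa_\chi$ occurs in $J_\chi$. Indeed, $\log\sum k!\,t^k$ has positive coefficients, as it enumerates transitive pairs of permutations. ∎

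## 5. Differentials from the KdV equations

Put $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g=\int\mathcal K(f)\prod\psi_i^{k_i}$ and
$$\langle\!\langle X\rangle\!\rangle=\sum_g\hbar^g\Big\langle X\exp\Big(x\tau_0+\sum_{k\ge1}x_k\tau_k\Big)\Big\rangle_g.$$
Let $U=\langle\!\langle\tau_0^2\rangle\!\rangle$, $R_0=1$ and $R_{k+1}=\langle\!\langle\tau_0\tau_k\rangle\!\rangle$. By (2) and the Witten–Kontsevich theorem [W, Ko], $R_k=R_k[U]$ is the Gelfand–Dickey polynomial. Thus
$$(2k+1)R_{k+1}'=U'R_k+2UR_k'+\tfrac\hbar4R_k''',\tag{8}$$
where primes denote $x$-derivatives. The $\hbar^i$ term of $R_k[U]$ has degree $k-i$ in $U$ and contains $2i$ derivatives. Equation (8) is homogeneous in $\chi$, so it also holds when $f(0)\ne1$.

Fix $\theta\in\{0,\frac12,\frac32\}$ and put $r_0=-1-\theta$. For a homogeneous $\phi$ vanishing at $e_{r_0}$, define its *symbol*
$$\phi^\sharp(r)=\sum_{k\ge1}(r^{\underline k}-r_0^{\underline k})\,\frac{\partial\phi}{\partial f_k}(e_{r_0}).$$
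The Euler direction is $te_{r_0}'=r_0(e_{r_0}-e_{r_0-1})$. So the symbol identifies the cotangent space of the space of rays with $(r-r_0)(r-r_0+1)\mathbb Q[r]$.

The vector field $\partial-\theta\sum kf_k\,\partial/\partial f_k$ vanishes at $e_{r_0}$. Modulo the Euler direction, its linearisation multiplies $e_r-e_{r_0}$ by $r-r_0$. Therefore
$$(\partial\phi)^\sharp=(r-r_0+\theta\deg\phi)\,\phi^\sharp.\tag{9}$$

Put $E_g(y)=[t^{2g}]\big(\frac{\sinh(t/2)}{t/2}\big)^y$.

**Lemma 6.** Suppose $G_{g,n}(e_{r_0})=0$ for all $g\ge2$ and $n\ge1$. Then for $g\ge1$ the polynomial $q_g(s)=\sum_ks^{\underline{k+1}}\langle\tau_0\tau_k\rangle_g$, computed at $f=e_{r_0}$, is
$$q_g(s)=\begin{cases}2^{-g}(s^{\underline g})^2E_g(2s-2g),&\theta=0,\\ (-8)^{-g}(2s)^{\underline{2g}}E_g(-2s-1),&\theta=\frac12,\\ s^{\underline g}\,(s+2g-\frac12)^{\underline{2g}}/(24^gg!),&\theta=\frac32.\end{cases}$$
For $g\ge2$ we have $G_{g,1}^\sharp(r)=-q_g(s)/(s(s-1))$, where $s=r+2$.

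*Proof.* Set $x_k=0$, and let $v(x)$ solve $v'=v^{1+\theta}$, $v(0)=1$. By (6) and the hypothesis,
$$U+1=v+\tfrac{\hbar}{24}\theta(1+\theta)v^{2\theta}.$$
(These are two classical Bessel potentials and Stillinger's Airy potential.)

For $s\in\mathbb N$, equation (8) gives $\sum_ks^{\underline k}R_k[U]=s!\,R_s[U+1]$. By homogeneity this equals $\sum_g\hbar^gq_g(s)v^{s+g(2\theta-1)}$, with $q_0=1$. With $m=s+(g-1)(2\theta-1)$, equation (8) for $U+1$ becomes
$$\frac{2s+1}{s+1}(m+2\theta)\,q_g(s+1)=(2m+4\theta-1)\,q_g(s)+\frac{m+\theta}4\Big(m^2+2\theta m+\frac{\theta(1+\theta)}3\Big)q_{g-1}(s).$$
Together with $q_g(0)=0$ for $g\ge1$, this determines all values except $q_g(g)$ when $\theta=0$. That value is $0$, since $R_g[U]$ has no constant term.

The stated polynomials satisfy these conditions. For $\theta=\frac32$, the last bracket is $(m+\frac12)(m+\frac52)$ and the check is direct. In the other two cases the recursion reduces to
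$$(y+2g)(y+2g-1)E_g(y)=y(y-1)E_g(y-2)+\tfrac{y^2}4E_{g-1}(y),$$
which follows by differentiating $(2\sinh(t/2))^y$ twice.

Finally, (2) gives $G_{g,1}^\sharp(r)=-\sum_{k\ge0}r^{\underline k}\langle\tau_0\tau_{k+1}\rangle_g$, and $\langle\tau_0^2\rangle_g=0$ for $g\ge2$. ∎

By (J) and (K), the hypothesis of Lemma 6 holds for $\theta=0,\frac12$.

**Lemma 7.** Let $M\ge1$, and let $h$ range over $M<h\le2M+4$. At $J$, the greatest common divisor of the $G_{h,2}^\sharp$ has degree at most $2M+2$. At $K$, that of the $G^\sharp_{h,1}$ has degree at most $2M+1$.

*Proof.* We first prove that the numbers $E_h(y)$ are not all zero if $y\ne0$, and that the numbers $E_h(2s-2h)$ are never all zero.

Each sequence consists of the coefficients $[w^{2h}]F$ of an even series $F$ with $F(0)=1$. In the first case $F=(2\sinh(w/2)/w)^y$, and
$$F'/F=y\eta-y/w,\qquad\eta=\tfrac12\coth(w/2),\qquad\eta'+\eta^2=\tfrac14.$$
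In the second case, Lagrange inversion gives $F=(t/w)^yt'$, where $t=2\operatorname{arcsinh}(w/2)$ and $y=-2s-1$. If $y=0$, no even coefficient vanishes. Otherwise
$$F'/F=y\eta-\frac yw-\frac w{4+w^2},\qquad\eta=\frac{t'}t,\qquad\eta'+\eta^2=-\frac{w\eta}{4+w^2}.$$
In both cases $\eta=1/w+O(w)$, and $\eta$ is not rational.

Suppose $F=Q+O(w^{4M+10})$ with $Q$ a polynomial of degree at most $2M$. Define a rational function $\tilde\eta$ by replacing $F$ with $Q$ in the formula for $F'/F$. Its defect in the Riccati equation is bounded at infinity, has at most $4M+6$ poles, and is $O(w^{4M+8})$. So the defect is zero. Subtracting the two Riccati equations, a leading term $w^k$ of $\eta-\tilde\eta$ must have $k+2=0$. Hence $\eta=\tilde\eta$, a contradiction.

By Lemma 6, (5) and (9), the symbols in question are proportional to
$$\frac{(s-h)(s^{\underline h})^2}{s(s-1)}E_h(2s-2h)\qquad\text{and}\qquad\frac{(2s)^{\underline{2h}}}{s(s-1)}E_h(-2s-1).$$
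By the above, common zeros have $s\in\mathbb Z$ in the first case and $2s\in\mathbb Z$ in the second. The polynomial $E_h$ has a simple zero at $0$, since $B_{2h}\ne0$. It has no other integer zero, because $\sinh t/t$ and $t/\sin t$ have positive even coefficients. Counting these zeros for $h=M+1$ gives the bounds. ∎

## 6. The local structure at $J$ and $K$

Let $(\mathcal O,\mathfrak m)$ be the local ring of $S/(\ell_1-1)$ at $J$ or at $K$. We identify a homogeneous $\phi\in S$ with the function $\phi/\ell_1^{\deg\phi}$. Substituting $f=F_J/F_J(0)$ or $f=F_K/F_K(0)$ expands elements of $\mathcal O$ as power series in $a,b$ or in $b,c$.

Let $I_j\subset\mathcal O$ consist of the elements whose expansions contain only monomials of weight $>j$ (at $J$), or of weight $\ge j$ (at $K$). Theorem 1 says that $\mathcal V_2^j\subset I_j$ at $J$ and $\mathcal V_1^j\subset I_j$ at $K$.

The series $f_J$ and $P$ are not rational, and
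$$tf_J'=(1-f_J)/t-f_J,\qquad f_K=(1-P)/t,\qquad 2tf_K'=(1-f_K)/t-3f_K.$$
It follows that the tangent vectors of each family are independent modulo $f$ and $tf'$. So $\mathcal O/I_j$ is the whole power series ring truncated by weight. In particular, the image of $I_M$ in $\mathfrak m/\mathfrak m^2$ has codimension $2M$ at $J$ and $2M-1$ at $K$.

Our aim is to show that polynomials of level $j$ generate $I_j$. The nonlinear terms require one elementary fact.

**Lemma 8.** Let $\omega_k=z^k/\Gamma(u+k)$, with $u>0$ and $z\ne0$. Define $\mathcal L(x_1^{k_1}\cdots x_m^{k_m})=\prod\omega_{k_i}$. Let $Q$ be a symmetric polynomial of degree $w$ such that $\mathcal L(Q\mathsf p_\mu)=0$ for all products of power sums with $|\mu|\le w$. Then $Q=0$.

*Proof.* Multiplying row $i$ of $\big(1/\Gamma(u+i+k)\big)_{0\le i,k\le N}$ by $\Gamma(u+i+N)$ turns its determinant into a Vandermonde determinant, up to sign. So there are monic orthogonal polynomials in one variable with nonzero norms. Their products show that $\mathcal L(QQ')$ is nondegenerate on polynomials of degree $\le w$. By averaging, it is nondegenerate on the symmetric ones. ∎

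**Lemma 9.** At $J$, the map $V^j_{g,n}\to I_j/I_{j+1}$ is surjective for $j\ge0$, $n\ge2$ and $g\ge2j+2$.

*Proof.* We first set $a=0$ and show that all forms of weight $w=j+1$ in $b$ occur. On each moduli space put $Y=J_{\chi-1}$. By (2), we must show that the classes
$$Z_\nu=\pi_*\Big(Y\prod_i\psi_{n+i}^{\nu_i}\Big),\qquad\nu\vdash w,$$
are numerically independent. We use three properties of $Y$.

1. By (J), $Y$ vanishes on each divisor of rational tails whose other component has at least two special points.
2. By (5), $\pi_*Y=Y$.
3. If $n\ge2$ and $|\mu|+\sum k_i=g$, then
$$\int_{\overline{\mathcal M}_{g,n+w}}Y\kappa_\mu\prod_{i=1}^w\psi_{n+i}^{k_i}=\gamma_\mu\prod_i\frac1{4^{k_i}(2k_i+1)!!},$$
where $\gamma_\mu$ does not depend on the $k_i$, and $\gamma_\emptyset=1$.

To prove the third, apply (8) to $f=(1+\sum a_it^i)f_J$ and take the part of degree $\chi-1$ in $\mathbb J$. The quadratic terms vanish by (J). So the correlators of $Y\kappa_\mu$ satisfy
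$$(2k+1)\langle\tau_k\tau_0^2X\rangle_g=\tfrac14\langle\tau_{k-1}\tau_0^4X\rangle_{g-1}\qquad(k\ge1).$$
Iterating gives the formula, with $\gamma_\mu$ the integral of $Y\kappa_\mu$ over $\overline{\mathcal M}_{|\mu|,\,n+w+2g-2|\mu|}$. By (6), $\gamma_\emptyset=1$.

By the first two properties, $\pi_*Z_\nu=Z_\nu$, and we may pad each $\nu$ with zeros to length $w$. A numerical dependence among the $Z_\nu$ thus reads
$$\pi_*\big(Y\,Q(\psi_{n+1},\dots,\psi_{n+w})\big)\equiv0,$$
with $Q$ symmetric of degree $w$. The operation $\Phi(\alpha)\mapsto\ell_1\Phi(\pi^*\alpha)$ maps $V^j_{g-1,n}$ to $V^j_{g,n}$ and preserves the weight $w$ form at $a=0$. So the same dependence holds in every genus between $w$ and $2w$.

Pair it with $\kappa_\mu$ in genus $w+|\mu|$, for $|\mu|\le w$. The first property gives $Y\pi^*\kappa_i=Y(\kappa_i-\sum_l\psi_{n+l}^i)$. By the third property and induction on $|\mu|$, we obtain $\mathcal L(Q\mathsf p_\mu)=0$ with $u=\frac32$, $z=\frac18$. Lemma 8 gives $Q=0$.

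Now restore the variables $a$. By (2) and (J), the expansion of $G_{i+1,1}$ begins with a form $A_i$ of weight $i$ in $a$ alone. Its coefficient of $a_i$ is
$$\pm\int_{\overline{\mathcal M}_{i+1,1}}\kappa_i\lambda_{i+1}\lambda_i=\pm\int_{\overline{\mathcal M}_{i+1,1}}\psi_1^i\lambda_{i+1}\lambda_i\ne0.$$
So the $A_i$ freely generate $\mathbb Q[a]$.

Let $|\mu|+|\nu|=j+1$, let $\mu$ have $l$ parts, and put $g'=g-|\mu|-l\ge2|\nu|$. Choose $\phi\in V^{|\nu|-1}_{g',n+l}$ whose leading form is $b_\nu$ modulo $(a)$. For empty $\nu$, take $\phi=G_{0,2g'+n+l}$. The products $\phi\prod_iG_{\mu_i+1,1}$ lie in $V^j_{g,n}$. Their leading forms span $I_j/I_{j+1}$, by triangularity with respect to the weight in $a$. ∎

**Lemma 10.** At $K$, for $j\ge1$, let $\mathfrak a_j\subset\mathcal O$ be the ideal generated by the elements of $\mathcal V_2^j$ of degree at most $17j$. Then $I_j=\mathfrak a_j+I_{j+1}$.

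*Proof.* **Step 1: a two-point formula.** Take $f=\epsilon^{-1}f_K(t/\epsilon)$, and let $\sigma_k$ be the insertion $\epsilon^{-1/2}\psi^kP(\psi/\epsilon)$. A correlator with $N$ insertions $\sigma$ and at least one insertion $\tau$ is regular at $\epsilon=0$, and vanishes there if $N$ is odd. This follows from Theorem 1(a) if $g\ge1$, and by dimension if $g=0$ and $N\le2$.

Let $N_{k,l}(x)$ be the value of $\langle\!\langle\tau_0\sigma_k\sigma_l\rangle\!\rangle$ at $\epsilon=0$, $\hbar=1$ and $x_1=x_2=\dots=0$. Only the genus $g=k+l$ contributes. At the same values, $U=\frac18(1-x)^{-2}$.

We have $\tau_0=\psi f(\psi)+\epsilon^{1/2}\sigma_0$. By (1), inserting $\psi f(\psi)$ multiplies a correlator by $\chi$. Hence, for $g\ge1$,
$$N_{k,l}(x)=N_{k,l}(0)(1-x)^{-2g-1}.$$

The map $\tau_k\mapsto(2k+3)\tau_{k+1}$ sends $\sigma_k$ to $(2k+2)\sigma_{k+1}-\epsilon\sigma_k+\epsilon^{1/2}\tau_k$. Take the corresponding combination of the equations (8), differentiate in the direction $\sigma_l$, and set $\epsilon=0$. This gives
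$$(2k+2)N_{k+1,l}'=U'N_{k,l}+2UN_{k,l}'+\tfrac14N_{k,l}''',$$
that is, $(k+1)(2g+3)N_{k+1,l}(0)=(g+1)^3N_{k,l}(0)$. The initial value is
$$N_{1,0}(0)=\int_{\overline{\mathcal M}_{1,3}}\mathbb K\,\psi_1P(\psi_1)P(\psi_2)=\frac{27-30+11}{24}=\frac13,$$
where the three terms come from $K_2,K_1,K_0$. Therefore
$$N_{k,l}(0)=\frac{g!^3}{(2g+1)!!\;k!\,l!}.\tag{10}$$
In the same way, $\langle\tau_0^2\tau_j\rangle_{j+1}=(2j+2)\langle\tau_0\tau_j\rangle_{j+1}$. This is nonzero, because by (K) the latter correlator is the only term contributing to $q_{j+1}(j+1)\ne0$ in Lemma 6.

**Step 2: independence of some coefficients.** Consider linear combinations of the functions $\hat\Phi(\alpha)=\int\mathcal K(F_K)\alpha$ of level $j$. Each $\hat\Phi(\alpha)$ differs from the expansion of $\Phi(\alpha)$ by a unit. Define functionals by differentiating at $b=c=0$:
$$\beta=\partial_{b_j},\qquad T_{k,l}=\partial_{c_k}\partial_{c_l}\ \ (k,l\ge1,\ k+l=j+1),\qquad T_{j+1,0}=T_{0,j+1}=-\partial_{c_{j+1}}.$$
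For a symmetric form $Q=\sum Q_{kl}x^ky^l$ of degree $j+1$, put $T(Q)=\sum Q_{kl}T_{k,l}$.

Suppose that $\lambda\beta+T(Q)$ kills all $\hat\Phi(\alpha)$ of level $j$ with $g\le2j+4$ and $2\le n\le j+5$. These have degree at most $6j+11\le17j$. We claim that $\lambda=0$ and $Q=0$.

The vector field $\delta f=t^if-t^{i-1}$ is tangent to the family $F_K$, where it equals
$$\xi_i=-\partial_{c_i}+\sum_k(b_k\partial_{b_{k+i}}+c_k\partial_{c_{k+i}}).$$
It lowers the level by $i$, since $\xi_i\hat\Phi(\alpha)=\hat\Phi(\psi_{n+1}^i\pi^*\alpha)-\hat\Phi(\kappa_i\alpha)$. Functions of level $j+i$ have no terms of weight $j+i-\frac12$, by Theorem 1(b). On such functions we therefore have
$$\beta\circ\xi_i=\beta,\qquad T(Q)\circ\xi_i=T\big((x^i+y^i)Q\big).$$

Compose the assumed dependence with $\frac12(\xi_1^2-\xi_2)\prod_i\xi_{\mu_i}$, for $|\mu|\le j+1$. We find that $T(xyQ\mathsf p_\mu)$ kills $\int_{\overline{\mathcal M}_{g,2}}\mathcal K(F_K)$ for $g=j+3+|\mu|$. On this function, $T_{k,l}=N_{k,l}'(0)$ for $k,l\ge1$. By (10) and Lemma 8 with $u=2$, $z=1$, we get $Q=0$. Then $\lambda=0$, because $\langle\tau_0^2\tau_j\rangle_{j+1}\ne0$.

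**Step 3: generation.** Every monomial of weight $j$ or $j+\frac12$, other than $b_j$, $c_{j+1}$ and the $c_kc_l$, has a proper factor of positive integral weight. Step 2 therefore gives
$$I_j=\mathfrak a_j+I_{j+1}+\mathfrak mI_j+\sum_{0<i<j}I_iI_{j-i}.$$
By (4), $\mathfrak a_i\mathfrak a_{j-i}\subset\mathfrak a_j$. By induction on $j$, the last sum lies in $\mathfrak a_j+I_{j+1}$. Nakayama's lemma in $\mathcal O/I_{j+1}$ finishes the proof. ∎

For $k\ge6$ put
$$X_k=G_{h+1,\,k-3h},\qquad h=\lfloor k/6\rfloor.$$
This polynomial has degree $k$ and level $h\ge k/11$, and it involves at least $2+k/6$ marked points. Moreover $S=\mathbb Q[\ell_1,\dots,\ell_5,X_6,X_7,\dots]$.

**Proposition 11.** There is an absolute constant $C_1$ with the following property. Let $j\ge1$ and $D\ge C_1j$. At both $J$ and $K$, the ideal $I_j$ is generated by the elements of $\mathcal V_2^j$ of degree $\le D$, together with the $X_k$ for $k\ge D$.

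*Proof.* Let $\mathfrak a\subset I_j$ be the ideal they generate, and put $M=2j+1$. By Lemma 4, $\mathcal V_1^i\subset\mathcal V_2^j$ for $i>j$. Lemmas 9 and 10, at the levels $j,\dots,M-1$, give
$$I_j=\mathfrak a+I_M.$$

Next consider the $G_{h,k}$ with $M<h\le2M+4$, where $k\ge2$ at $J$ and $k\ge1$ at $K$. They lie in $I_M$. By (5) and (9), their symbols span the ideal generated by the greatest common divisor in Lemma 7. Comparing codimensions, they span the whole image of $I_M$ in $\mathfrak m/\mathfrak m^2$.

Let $\phi\in I_M$. For $k\ge6M$, the element $X_k$ lies in $\mathfrak a\cap I_M$ and has a symbol of degree exactly $k$. Subtracting such elements, we may assume $\deg\phi^\sharp<6M$. The symbols in Lemma 7 have degree $O(M)$. By Euclidean division, $\phi^\sharp$ is then a combination of the above $G_{h,k}^\sharp$ with $k=O(M)$. These $G_{h,k}$ lie in $\mathfrak a$ if $C_1$ is large. Hence
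$$I_M\subset\mathfrak a+(I_M\cap\mathfrak m^2).$$

Finally, lift the variables of $\mathcal O/I_M$ to $\mathcal O$. Modulo $\mathfrak mI_M$, an element of $I_M\cap\mathfrak m^2$ is a combination of monomials in these lifts, each with weight $\ge M$ and at least two factors. Removing a factor of least weight leaves weight $>j$. So $I_M\cap\mathfrak m^2\subset\mathfrak mI_j$.

Thus $I_j=\mathfrak a+\mathfrak mI_j$. The ring $\mathcal O/\mathfrak a$ is Noetherian, so Nakayama's lemma gives $I_j=\mathfrak a$. ∎

## 7. There is no third ray

**Proposition 12.** The nonzero complex common zeros of $\mathcal V^1_1$ are the rays $J$ and $K$.

*Proof.* Let $Z$ be the zero set. It contains $J$ and $K$ by (J) and (K). The equations $G_{2,k}=0$ for $k\ge1$ express all $\ell_i$ through $\ell_1,\ell_2,\ell_3$, so $Z$ is a weighted cone in $\mathbb C^3$. By (5), the ideal generated by $\mathcal V_1^1$ is stable under $\partial$. In characteristic zero its minimal primes are then stable as well [Se]. On $\mathbb C^3$ the polynomial $G=5\ell_3-6\ell_1\ell_2$ satisfies $\partial G=\ell_1G$.

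On a $\partial$-invariant ray, $\partial$ is proportional to the Euler field, so $\ell_{k+1}=\lambda k\ell_k$ for some $\lambda$. Thus $\ell_1\ne0$, and we normalise $\ell_1=1$. The equation $\partial G=\ell_1G$ becomes
$$(3\lambda-1)(10\lambda^2-6\lambda)=0.$$
Its solutions $\lambda=0,\frac13,\frac35$ are the rays $J,K,L$.

Suppose $L\subset Z$. Then Lemma 6 applies with $\theta=\frac32$ and gives $G^\sharp_{3,1}(-\frac32)=4q_3(\frac12)\ne0$. But $e_{-3/2}=1-\frac32te_{-5/2}$, so at $f=e_{-5/2}$ we have
$$G^\sharp_{3,1}(-\tfrac32)=-\int_{\overline{\mathcal M}_{3,2}}\mathcal K(f)\psi_2+\frac32\int_{\overline{\mathcal M}_{3,1}}\mathcal K(f)\kappa_1.$$
Both integrals belong to $\mathcal V_1^1$ and hence vanish on $Z$. This contradiction shows $L\not\subset Z$.

Suppose a component $Z'$ of $Z$ has dimension at least $2$. Each component of $Z'\cap\{G=0\}$ is a $\partial$-invariant cone of positive dimension. It is therefore the closure of $J$ or of $L$, or the whole surface $G=0$. As $L$ is excluded, $Z'$ contains $J$. But $J$ is an isolated ray of $Z$, by Proposition 11 with $j=1$, since $I_1$ has finite colength. So every component is the closure of an invariant ray. ∎

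## 8. Proof of Theorem 3

The case $j=0$ is Theorem 2, so let $j\ge1$. The polynomials
$$y_2=\ell_2(3\ell_2-\ell_1^2),\qquad y_k=\ell_k-(k-1)!\,3^{2-k}\ell_1^{k-2}\ell_2\quad(k=3,4,5)$$
vanish on $J$ and $K$. By Proposition 12 and the Nullstellensatz, $y_k^N\in S\cdot\mathcal V_1^1$ for some absolute $N$. By Proposition 5 we may also assume $y_k^N\in\mathcal V_4^0$. By (4) and Lemma 4,
$$X_k:=y_k^{3N}\in S\cdot\mathcal V_2^2\subset\mathcal V_3^1\qquad(2\le k\le5).$$

The sequence $X_2,X_3,\dots$ now has three properties, where $C_2$ and $D_0$ are absolute constants.

- Its only common zeros with $\ell_1=1$ are the points on $J$ and $K$.
- $S$ is free over $\mathbb Q[\ell_1,X_2,X_3,\dots]$, with a finite homogeneous basis in degrees $\le D_0$.
- By (4), every monomial in the $X_k$ of degree $\ge C_2m$ lies in $\mathcal V^m_{m+2}$.

Put $D=\max(C_1,C_2)(n+j)$. Let $\mathfrak b$ be the ideal generated by the monomials in the $X_k$ of degree $\ge D$. By Lemma 4, $\mathfrak b\subset\mathcal V^j_n$. The algebra
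$$\mathcal A=S/(\mathfrak b,\ell_1-1)=\mathcal O_J/\mathfrak b\mathcal O_J\ \times\ \mathcal O_K/\mathfrak b\mathcal O_K$$
is finite-dimensional. By freeness, $(S/\mathfrak b)_e\to\mathcal A$ is an isomorphism for $e\ge D+D_0$. It maps $\mathfrak p_e$ onto the maximal ideal of $J$, which contains the whole second factor.

Choose $C$ so that $g\ge C(n+j)$ implies
$$d:=\chi+j\ge2D+D_0+5n+3.$$
Let $\overline V$ be the image of $V^j_{g,n}$ in $\mathcal A$. Since $\mathfrak b_d\subset V^j_{g,n}$, we have $S_d/V^j_{g,n}=\mathcal A/\overline V$.

Let $\phi$ be homogeneous of degree $\le D$, and put $e=d-\deg\phi$. By Proposition 5(ii) and (4),
$$\phi S_e\subset V^j_{g,n}\ \text{ if }\phi\in\mathcal V_2^{j+1},\qquad\phi\,\mathfrak p_e\subset V^j_{g,n}\ \text{ if }\phi\in\mathcal V_2^j.$$
Proposition 11 now shows that $\overline V$ contains the image of $I^J_{j+1}\times I^K_j$. By Theorem 1, $\overline V$ is contained in the image of $I_j^J\times I_j^K$. By Lemma 9, it surjects onto $I^J_j/I^J_{j+1}$. Therefore
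$$S_d/V^j_{g,n}\ \cong\ \mathcal O_J/I_j^J\ \times\ \mathcal O_K/I^K_j.$$

The right side is the product of the power series ring in $a,b$, truncated to weight $\le j$, and the power series ring in $b,c$, truncated to weight $<j$. After multiplication by the unit $\ell_1^d$, its coefficient functionals are exactly the $J_d[\mathsf m]$ and $K_d[\mathsf m]$ of the theorem. So these form a basis of the annihilator of $V^j_{g,n}$.

The doubled weights of $c_1,b_1,c_2,b_2,\dots$ are $1,2,3,4,\dots$, which gives the stated count. All the basis elements vanish in cohomology by Theorem 1. ∎
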